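\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fom}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
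\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Hilbert-Kunz functions of abelian varieties]
{Semihomogeneous bundles and Hilbert-Kunz functions of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the Hilbert-Kunz function of every homogeneous $R_+$-primary ideal in the section ring $R$ of a polarized abelian surface. For the ideal of linear forms we read off the formula from the N\'eron-Severi lattice and decide when the multiplicity is irrational. We also compute the Hilbert-Kunz function of principally polarized abelian varieties of any dimension, embedded by a multiple of the theta divisor.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we compute Hilbert-Kunz functions in the section ring $R=\bigoplus_{n\geq 0}H^0(A,L^n)$ of an ample line bundle $L$ on an abelian variety $A$. The ground field $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$. For an $R_+$-primary ideal $I$ the function in question is
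$$\varphi(q)=\lambda(R/I^{[q]})\, ,$$
where $\lambda$ stands for length. By Monsky \cite{monsky} the quotients $\varphi(q)/q^{\dim R}$ converge to a real number $e_{HK}(I)$, the Hilbert-Kunz multiplicity.

For cones over curves this number is rational (\cite{brennerrational}, \cite{trivedi}). Over an elliptic curve the whole function is known. Buchweitz and Chen \cite{buchweitzchen} treated plane cubics, Fakhruddin and Trivedi \cite{fakhruddintrivedi} complete embeddings, and Brenner and Hein \cite{brennerhein} all homogeneous primary ideals, by decomposing the syzygy bundle into semistable pieces. Over surfaces the situation changes. They are the source of Brenner's irrational multiplicities \cite{brennerirrational}, and Caminata \cite{caminata} has recently computed the Hilbert-Kunz functions of a family of four-generated ideals over abelian surfaces, again with irrational multiplicities. We show that over abelian surfaces there is nevertheless a formula for all homogeneous primary ideals, as there is over elliptic curves.

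The reason is that $F^e_*L^n$ is a semihomogeneous bundle. This connects the problem with the cohomological rank functions of Jiang and Pareschi \cite{jiangpareschi}. These functions measure the cohomology of a \emph{general} twist, whereas the Frobenius produces very special ones. Sections 1 to 3 therefore supply statements which hold for \emph{all} semihomogeneous bundles of a given slope.

Much of this geometry has antecedents. Lahoz and Rojas \cite{lahozrojas} related the rank functions on surfaces to stability. That they have finitely many polynomial pieces was proved by Polishchuk, using t-structures built from semihomogeneous bundles (see the account in \cite{piecewise2}), and in \cite{piecewise1}; Theorem \ref{filtration} is a form of this result. The passage from the restricted cotangent bundle to the ideal sheaf of a point is taken from \cite{jiangpareschi} and \cite{alvaradopareschi}. The rank function of this ideal sheaf was found by Rojas \cite{rojas} for surfaces of Picard number one, and its semihomogeneous presentations occur in \cite{yanagidayoshioka} and \cite{ito}. Theorem \ref{classification} covers every polarized abelian surface.

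Section 4 contains the general result, Theorem \ref{main}. For a homogeneous primary ideal over an abelian surface it gives finitely many real numbers $\nu_j$ such that
$$\varphi(q)=e_{HK}(I)q^3-\frac q2\sum_j a_jB_2(\pi_j)-\frac13\sum_j b_jB_3(\pi_j)+\beta(q)q+\gamma(q)\, .$$
Here $\pi_j=\lceil q\nu_j\rceil-q\nu_j$, the $B_i$ are the Bernoulli polynomials, and $a_j^2$ and $b_j$ are integers. The functions $\beta$ and $\gamma$ are bounded, and they are eventually periodic in $e$ if $k=\overline{\FF}_p$. The multiplicity is always a rational linear combination of square roots of integers.

In Sections 5 and 6 we turn to the ideal generated by the linear forms. If $L$ is $m$ times a principal polarization in dimension $g$, then
$$e_{HK}=\frac{m^{2g}}{(g+1)(m-1)^g}\, ,$$
and unless $m-1$ is a power of $p$ the entire function is an explicit one which does not depend on $A$ (Theorem \ref{principal}). For an arbitrary polarized surface the answer is governed by the smallest solution of a Pell equation in $\NS(A)$ (Theorem \ref{surfaces}). In particular the homogeneous coordinate ring of a projectively normal abelian surface can itself have irrational multiplicity, in every characteristic.

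The results are confined to abelian varieties, and they do not settle the general questions of the subject, such as the behaviour of $e_{HK}$ for $p\to\infty$. For $g\geq 3$ we treat only the linear forms for multiples of principal polarizations, and we prove the periodicity of $\beta$ and $\gamma$ only over $\overline{\FF}_p$.

\section{Semihomogeneous bundles}

In this section $A$ is an abelian variety of dimension $g$ and $L$ is an ample line bundle on it. For a line bundle or a class $D$ we write $\phi_D:A\to\hat A=\Pic^0(A)$ for the associated homomorphism and $K(D)$ for its kernel. Tensor products of complexes are derived, and $H^i$ means hypercohomology.

The Poincar\'e bundle defines equivalences $\Phi:D^b(A)\to D^b(\hat A)$ and $\Psi:D^b(\hat A)\to D^b(A)$ with $\Psi\Phi=(-1)^*[-g]$, see \cite{mukaiduality}. The projection formula gives
\begin{equation}\label{exchange}
H^i(A,V\otimes\Psi(K))=H^i(\hat A,\Phi(V)\otimes K)\, .
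\end{equation}

A vector bundle $E$ is \emph{semihomogeneous} if for every $a\in A$ there is a $P\in\hat A$ with $t_a^*E\cong E\otimes P$. Its \emph{slope} is $c_1(E)/\rk(E)\in\NS(A)_\QQ$. Taking determinants shows that $P^{\rk E}=\phi_{\det E}(a)$, and hence
\begin{equation}\label{translate}
t_{\rk(E)a}^*E\cong E\otimes\phi_{\det E}(a)\, .
\end{equation}
The facts which we need are due to Mukai \cite[\S\S 4--7]{mukaisemi} and hold in every characteristic.

\begin{proposition}\label{facts}
\begin{itemize}
\item[(i)] For $D\in\NS(A)$ and $l\geq 1$ there is a semihomogeneous bundle of slope $D/l$ and rank $l^g/u$, where $u^2$ is the order of the group scheme $A[l]\cap K(D)$.
\item[(ii)] Duals and tensor products of semihomogeneous bundles are semihomogeneous, and so are their inverse and direct images under an isogeny $\pi$. The slope of $\pi_*E$ pulls back to the slope of $E$.
\item[(iii)] A semihomogeneous bundle $E$ of slope $\delta$ is semistable for every polarization, and numerically $\ch(E)=\rk(E)e^\delta$. If $\delta=0$, then $E$ is an iterated extension of line bundles in $\hat A$.
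\item[(iv)] If $\delta$ is ample, then $H^i(E)=0$ for $i>0$. If $-\delta$ is ample, then $H^i(E)=0$ for $i<g$.
\end{itemize}
\end{proposition}

By (iv) and base change, there is a vector bundle $K$ on $\hat A$ with
\begin{equation}\label{index}
E=\Psi(K)[g]\ \text{ if $\delta$ is ample},\qquad E=\Psi(K)\ \text{ if $-\delta$ is ample}.
\end{equation}

The absolute Frobenius $F^e$ becomes an isogeny of degree $q^g$ when the $k$-structure on its source is twisted. As $k$ is perfect, this twist does not affect dimensions. So $F^e_*L^n$ is semihomogeneous of rank $q^g$ and slope $(n/q)L$, and
\begin{equation}\label{frobenius}
h^i(F^{e*}V\otimes L^n)=h^i(V\otimes F^e_*L^n)\, .
\end{equation}

For $x\in\QQ$ let $\shD_x\subset D^b(A)$ consist of those $V$ for which $H^i(V\otimes E)=0$ for all $i>0$ and all semihomogeneous $E$ of slope $xL$. Let $\shD_x^\perp$ consist of those $Q$ with $\Hom(W,Q)=0$ for all $W\in\shD_x$. We call $x$ \emph{admissible} if its denominator is prime to $p$.

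\begin{lemma}\label{truncation}
Let $x$ be admissible and let $y$ be any rational number.
\begin{itemize}
\item[(i)] If $y\geq x$, then $\shD_x\subseteq\shD_y$.
\item[(ii)] If $y<x$, $Q\in\shD_x^\perp$ and $E$ is semihomogeneous of slope $yL$, then $H^i(Q\otimes E)=0$ for $i\leq 0$.
\item[(iii)] Every $V\in D^b(A)$ lies in an exact triangle $\tau_xV\to V\to Q$ with $\tau_xV\in\shD_x$ and $Q\in\shD_x^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\shC$ consist of the objects $V$ for which $\Phi(V)$ has no cohomology sheaves in positive degrees. By base change and Nakayama's lemma this means that $H^i(V\otimes P)=0$ for all $i>0$ and $P\in\hat A$. For such $V$ we have $H^i(V\otimes E)=0$ for $i>0$ whenever the slope of $E$ is zero, by Proposition \ref{facts} (iii), or ample, by (\ref{exchange}) and (\ref{index}).

Write $x=a/m^2$ with $p\nmid m$ and put
$$T(V)=[m]^*V\otimes L^a,\qquad U(V)=[m]_*(V\otimes L^{-a})\, .$$
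If $V\in\shD_x$, then $T(V)\in\shC$, because $[m]_*(L^a\otimes P)$ has slope $xL$. For $E$ of slope $yL$, the space $H^i(V\otimes E)$ is a direct summand of $H^i(T(V)\otimes[m]^*E\otimes L^{-a})$, and $[m]^*E\otimes L^{-a}$ has slope $m^2(y-x)L$. This proves (i). For (ii) note that $E^\vee[-i]\in\shD_x$ for $i\leq 0$.

The projection formula gives $U(\shC)\subseteq\shD_x$, and adjunction gives $U(\shC^\perp)\subseteq\shD_x^\perp$. Truncating $\Phi T(V)$ in degree $0$ and applying $U\Phi^{-1}$ therefore yields a triangle as in (iii) for $UT(V)$. Now $V$ is a direct summand of $UT(V)$. The corresponding idempotent extends uniquely to the triangle, and idempotents split in $D^b(A)$. This gives the triangle for $V$.
\end{proof}

Thus $\tau_x$ is right adjoint to the inclusion of $\shD_x$, and $\tau_x\tau_{x'}=\tau_x$ for $x<x'$.

\section{Decomposing a sheaf on an abelian surface}

Now let $g=2$. For $V\in D^b(A)$ we set $\ext(V)=\dim\Ext^1(V,V)$ and
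$$v(V)=(\rk V,\,c_1(V),\,\chi(V)),\qquad v(V)^2=c_1(V)^2-2\rk(V)\chi(V)\, .$$
The first part of the next lemma goes back to Mukai \cite{mukaik3}.

\begin{lemma}\label{mukailemma}
\begin{itemize}
\item[(i)] If $W\to V\to Q$ is an exact triangle with $\Hom(W,Q)=0$, then $\ext(W)+\ext(Q)\leq\ext(V)$.
\item[(ii)] If $G\neq 0$, then $\ext(G)\geq 2$. In case of equality $v(G)^2=0$, and $G$ is a shift of a sheaf which is either torsion, or torsion free and semistable for every polarization.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Represent the triangle by a short exact sequence of bounded complexes of vector bundles. Let $N\subseteq\mathcal{H}om(V,V)$ be the subcomplex of maps which preserve $W$. Since $\Hom(W,Q)=0$, the space $H^1(N)$ injects into $\Ext^1(V,V)$. By Serre duality $\Ext^2(Q,W)=0$, so $H^1(N)$ surjects onto $\Ext^1(W,W)\oplus\Ext^1(Q,Q)$.

(ii) Part (i) applies to the canonical truncations of a complex, to the torsion subsheaf of a sheaf and to Harder-Narasimhan filtrations. So it suffices to consider a sheaf $\shE$ which is torsion or semistable. Riemann-Roch gives $\ext(\shE)=2\dim\Hom(\shE,\shE)+v(\shE)^2$, and we need $v(\shE)^2\geq 0$. For a torsion sheaf this holds because effective divisors on $A$ are nef. A semistable sheaf on $A$ is strongly semistable \cite{mehtaramanathan}, and then $v(\shE)^2\geq 0$ is Bogomolov's inequality \cite[Theorem 0.1]{langer}.
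\end{proof}

The following theorem takes the place of the decomposition of a bundle on an elliptic curve.

\begin{theorem}\label{filtration}
Let $V$ be a torsion free sheaf on an abelian surface. There are real numbers $\nu_1<\ldots<\nu_l$ with $l\leq\ext(V)/2$, and morphisms $0=W_0\to W_1\to\ldots\to W_l=V$ with nonzero cones $G_1,\ldots,G_l$, such that the following hold. Set $\nu_0=-\infty$, $\nu_{l+1}=\infty$ and
$$P_j(y)=\rk(G_j)\frac{L^2}{2}y^2+(c_1(G_j)\cdot L)y+\chi(G_j)\in\ZZ[y]\, .$$
\begin{itemize}
\item[(i)] $\tau_xV=W_j$ for admissible $x\in(\nu_j,\nu_{j+1})$, and $\sum_j\ext(G_j)\leq\ext(V)$.
\item[(ii)] If $y\in\QQ$ is none of the $\nu_j$, then every semihomogeneous bundle $E$ of slope $yL$ satisfies
$$h^0(V\otimes E)=\rk(E)\sum_{\nu_j<y}P_j(y)\, .$$
\item[(iii)] $P_j(\nu_j)=0$ for $j=1,\ldots,l$.
\end{itemize}
\end{theorem}

\begin{proof}
For admissible $x<x'$ the cone $G$ of $\tau_xV\to\tau_{x'}V$ lies in $\shD_x^\perp$. Lemma \ref{mukailemma} gives
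$$\ext(\tau_xV)+\ext(G)\leq\ext(\tau_{x'}V)\leq\ext(V)\, .$$
Hence $x\mapsto\ext(\tau_xV)$ is a bounded nondecreasing function with jumps of size at least $2$, and $\tau_xV$ is constant between the jumps. For integers $x\gg0$ we have $V\in\shD_x$ by Serre vanishing. For integers $x\ll0$ we have $H^0(V\otimes L^x\otimes P)=0$ for all $P\in\hat A$. Then $\Phi(V\otimes L^x)$ is concentrated in positive degrees, and $\tau_xV=0$. We take for $\nu_j$ the positions of the jumps and obtain (i).

Let $\nu_j<y<\nu_{j+1}$, and choose admissible $x<y<x'$ in the same interval. Then $W_j\in\shD_x$, and the cone $Q$ of $W_j\to V$ lies in $\shD_{x'}^\perp$. By Lemma \ref{truncation} the cohomology of $W_j\otimes E$ vanishes in positive degrees and agrees with that of $V\otimes E$ in the other degrees. So $h^0(V\otimes E)=\chi(W_j\otimes E)$, and (ii) follows from Riemann-Roch.

Choose a smooth curve $C\in|L^3|$ along which $V$ is locally free, and embed $V|_C$ into a direct sum of line bundles. For $n/q$ bounded, restriction to $C$ shows that
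\begin{equation}\label{lipschitz}
0\leq h^0(F^{e*}V\otimes L^{n+3})-h^0(F^{e*}V\otimes L^n)=O(q)\, .
\end{equation}
We take $n<q\nu_j<n+3$, use (\ref{frobenius}) and (ii), divide by $q^2$ and let $q\to\infty$. This gives (iii).
\end{proof}

We call the $\nu_j$ the \emph{critical numbers} of $V$.

\section{The restricted cotangent bundle and the ideal of a point}

If $L$ is globally generated, then the kernel of $H^0(L)\otimes\O_A\to L$ is the pull-back of $\Omega_{\PP^N}(1)$ under the morphism defined by $L$. The cohomology of its twists is governed by multiplication maps. These can be expressed through the ideal sheaf $\shI$ of the origin, as in \cite[\S 8]{jiangpareschi} and \cite{alvaradopareschi}. In the next two statements $g$ is arbitrary.

\begin{lemma}\label{multiplication}
Let $E$ be semihomogeneous of slope $yL$ with $y>0$. There is a semihomogeneous bundle $E'$ of slope $\frac{y}{1+y}L$ and rank $h^0(L\otimes E)$ such that the kernel and the cokernel of
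$$H^0(L)\otimes H^0(E)\longrightarrow H^0(L\otimes E)$$
are $H^0(\shI\otimes E')$ and $H^1(\shI\otimes E')$.
\end{lemma}

\begin{proof}
Let $d:A\times A\to A$ be the difference map and $E'=d_*(L\boxtimes E)$. By Proposition \ref{facts} (iv) this is a vector bundle with fibre $H^0(L\otimes E)$ at the origin, and the multiplication map is the evaluation of its global sections there.

Write $y=b/c$ and $\rho=\rk E$. By (\ref{translate}), translation by $(\rho ba,-\rho ca)$ changes $L\boxtimes E$ by $P\boxtimes P^{-1}=d^*P$, where $P=\phi_L(\rho ba)$. Therefore
$$t^*_{\rho(b+c)a}E'\cong E'\otimes\phi_L(\rho ba)\quad\text{for all }a\in A\, .$$
So $E'$ is semihomogeneous, and taking determinants shows that its slope is $\frac{b}{b+c}L$. In particular $H^1(E')=0$, which identifies the cokernel.
\end{proof}

\begin{proposition}\label{maximalrank}
Let $\Theta$ be a line bundle defining a principal polarization, and let $E$ be semihomogeneous of slope $x\Theta$. Then $H^0(\shI\otimes E)=0$ if $x<1$, and $H^1(\shI\otimes E)=0$ if $x>1$.
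\end{proposition}

\begin{proof}
The transform of $\Theta\to k(0)$ is a nonzero map between two line bundles. Hence $\Phi(\shI\otimes\Theta)=\O_Y[-1]$ for a divisor $Y\subset\hat A$. We apply (\ref{index}) to $E\otimes\Theta^{-1}$ and use (\ref{exchange}). This identifies $H^i(\shI\otimes E)$ with $H^{i-1}(Y,K)$ for $x<1$ and with $H^{i-1+g}(Y,K)$ for $x>1$. Since $\dim Y=g-1$, both assertions follow.
\end{proof}

We return to surfaces and write $\chi=L^2/2$. By a \emph{Pell class} for $L$ we mean a class $D\in\NS(A)$ such that
$$D^2=2r(r+1)\quad\text{and}\quad 0<D\cdot L<(2r+1)\sqrt\chi$$
for some integer $r\geq0$. To such a class we attach the numbers
\begin{equation}\label{pelldata}
c=D\cdot L,\qquad\Delta=c^2-4r(r+1)\chi,\qquad\nu=\frac{c+\sqrt\Delta}{2(r+1)\chi}\, .
\end{equation}
Here $\Delta\geq0$ by the Hodge index theorem, and $\nu$ is the larger root of $(r+1)\chi x^2-cx+r$. The product of the two roots is less than $1/\chi$. So the condition $c<(2r+1)\sqrt\chi$ is equivalent to $\nu<1/\sqrt\chi$.

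If $\chi$ is not a square, then Pell classes exist: take $D=wL$, where $(2r+1)^2-4\chi w^2=1$.

\begin{theorem}\label{classification}
Let $(A,L)$ be a polarized abelian surface, and let $E$ be any semihomogeneous bundle of slope $xL$ with $x>0$.
\begin{itemize}
\item[(i)] If there is no Pell class, then $h^1(\shI\otimes E)=\rk(E)\max(0,1-\chi x^2)$ for $x\neq1/\sqrt\chi$.
\item[(ii)] Otherwise there is exactly one Pell class $D$ for which $D\cdot L$ is minimal, and with its numbers $r,c,\nu$ we have
$$\frac{h^1(\shI\otimes E)}{\rk(E)}=\begin{cases}1-\chi x^2&\text{for }x<\nu,\\ r\chi x^2-cx+r+1&\text{for }\nu<x<1/(\chi\nu),\\ 0&\text{for }x>1/(\chi\nu).\end{cases}$$
\end{itemize}
\end{theorem}

\begin{proof}
We have $v(\shI)=(1,0,-1)$ and $\ext(\shI)=4$. So Theorem \ref{filtration} applies to $\shI$ with $l\leq2$. For $x>0$ we also know that $h^0-h^1=\rk(E)(\chi x^2-1)$. If $l=1$, then $P_1=\chi x^2-1$, and $h^0\geq0$ forces $\nu_1=1/\sqrt\chi$. This gives the formula in (i).

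Suppose that $l=2$. By Lemma \ref{mukailemma} each $G_j$ is a shift of a sheaf $\shE_j$ which is torsion or semistable, and $v(G_j)^2=0$. As $v(G_1)+v(G_2)=(1,0,-1)$, these two equations give
$$v(G_1)=(r+1,-D,r),\qquad v(G_2)=(-r,D,-r-1),\qquad D^2=2r(r+1)$$
for an integer $r$ and a class $D$. The object $G_1$ lies in $\shD_x$ for all large $x$, so it has no cohomology sheaves in positive degrees. The triangle $G_1\to\shI\to G_2$ then shows that $G_1=\shE_1$, and it leaves two possibilities.

\emph{Case 1: $0\to\shE_1\to\shI\to\shE_2\to0$ is exact.} Then $r=0$. Since $\chi(\shE_1)=0$, the ideal $\shE_1$ does not have finite colength, and so $c=D\cdot L>0$.

\emph{Case 2: $0\to\shE_2\to\shE_1\to\shI\to0$ is exact.} Then $\shE_1$ is torsion free and $r\geq1$. Semistability gives $c\geq0$, and $D^2>0$ gives $c\neq0$.

In both cases
$$P_1=(r+1)\chi x^2-cx+r,\qquad -P_2=r\chi x^2-cx+r+1=\chi x^2P_1\Big(\frac1{\chi x}\Big)\, .$$
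On $(\nu_1,\nu_2)$ these are the normalized values of $h^0$ and $h^1$. Since $P_1\geq 0$ just to the right of its root $\nu_1$, we get $\nu_1=\nu>0$. In the same way $1/(\chi\nu_2)=\nu$. The inequality $\nu_1<\nu_2$ says that $D$ is a Pell class, and the formula in (ii) holds for it.

It remains to show that the existence of a Pell class $D'$, with numbers $r',c',\nu'$, forces $l=2$, and that $c'>c$ unless $D'=D$. We first find a semihomogeneous bundle $E_0$ of slope $\delta'=D'/(r'+1)$ with a nonzero section vanishing at the origin. If $r'=0$, then $D'$ is a positive multiple of the class of an elliptic curve, and a line bundle will do.

If $r'\geq1$, then $D'$ is ample and $K(D')$ has order $(r'(r'+1))^2$. The bundle $\phi_{D'}^*\Phi(\O(D'))$ is a sum of $r'(r'+1)$ copies of $\O(-D')$ \cite[Proposition 3.11]{mukaiduality}. So $M=\det\Phi(\O(D'))$ satisfies $\phi_M\phi_{D'}=-r'(r'+1)$, and $K(D')$ is killed by $r'(r'+1)$. As $r'$ and $r'+1$ are coprime, $A[r'+1]\cap K(D')$ has order $(r'+1)^2$. Proposition \ref{facts} now gives $E_0$ of rank $r'+1$ with $h^0(E_0)=r'$ and $c_2(E_0)=r'^2\neq0$. Its sections cannot span a trivial subbundle of rank $r'$. Hence one of them has a zero, which we translate to the origin.

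We have obtained a nonzero map $E_0^\vee\to\shI$. For $x>\nu'$ the class $xL-\delta'$ is ample, so $E_0^\vee\in\shD_x$ and the map factors through $\tau_x\shI$. Taking $x$ admissible and slightly below $1/\sqrt\chi$, we see that $l=2$ and $\Hom(E_0^\vee,\shE_1)\neq0$. Both sheaves are semistable for every polarization. With $\delta=D/(r+1)$ it follows that $\delta'-\delta$ has nonnegative degree on every ample class, and so it is nef. Since $\delta$ is nef as well,
$$\frac{2r'}{r'+1}=\delta'^2\geq\delta^2=\frac{2r}{r+1}\, .$$
Hence $r'\geq r$ and $c'=(r'+1)\delta'\cdot L\geq(r+1)\delta\cdot L=c$, with equality only if $D'=D$.
\end{proof}

\section{The Hilbert-Kunz function over an abelian surface}

Let $(A,L)$ be a polarized abelian surface with section ring $R$, and let $\chi=L^2/2$. Homogeneous generators $f_1,\ldots,f_s$ of an $R_+$-primary ideal $I$, of degrees $d_i$, define an exact sequence of vector bundles
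$$0\longrightarrow S\longrightarrow\bigoplus_{i=1}^sL^{-d_i}\longrightarrow\O_A\longrightarrow0\, ,\qquad S=\Syz(f_1,\ldots,f_s)\, .$$
Its Frobenius pull-backs give
\begin{equation}\label{degreewise}
\dim(R/I^{[q]})_n=h^0(L^n)-\sum_ih^0(L^{n-qd_i})+h^0(F^{e*}S\otimes L^n)\, .
\end{equation}
Theorem \ref{filtration} computes the last term unless $n/q$ is a critical number of $S$. We first carry out the summation over $n$ and then deal with the critical degrees. We use the Bernoulli polynomials $B_2(z)=z^2-z+\frac16$ and $B_3(z)=z^3-\frac32z^2+\frac12z$.

\begin{lemma}\label{summation}
Let $P_j(y)=a_j(y-\nu_j)+b_j(y-\nu_j)^2$ be finitely many real polynomials with sum zero, and put $\pi_j=\lceil q\nu_j\rceil-q\nu_j$. Then
$$\sum_{n\in\ZZ}\ \sum_{\nu_j<n/q}q^2P_j(n/q)=-q^3\sum_j\int_0^{\nu_j}P_j-\frac q2\sum_ja_jB_2(\pi_j)-\frac13\sum_jb_jB_3(\pi_j)\, .$$
\end{lemma}

\begin{proof}
Set $\Sigma_j(z)=\frac q2a_jB_2(z)+\frac13b_jB_3(z)$. Then $\Sigma_j(z+1)-\Sigma_j(z)=qa_jz+b_jz^2$. For $N\gg0$ the terms with index $j$ and $n<N$ therefore add up to $\Sigma_j(N-q\nu_j)-\Sigma_j(\pi_j)$. Moreover
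$$\Sigma_j(N-q\nu_j)=q^3\int_{\nu_j}^{N/q}P_j-\frac{q^2}{2}P_j(N/q)+\frac q{12}P_j'(N/q)\, .$$
We sum over $j$ and use $\sum_jP_j=0$.
\end{proof}

\begin{lemma}\label{local}
Let $(T,\fom)$ be a two-dimensional regular local ring of characteristic $p$ with infinite residue field. Let $\foa$ be $\fom$-primary and let $M$ be a finite $T$-module of rank $\rho$. Then
$$\lambda(M/\foa^{[q]}M)=\rho\lambda(T/\foa)q^2+\beta q+\gamma(q)$$
with a constant $\beta$ and an eventually periodic function $\gamma$.
\end{lemma}

\begin{proof}
Let $M'$ be the torsion submodule and $N=M/M'$. The statement holds for $M'$ by Monsky's theorem on modules of dimension at most one \cite{monsky}. There is an exact sequence $0\to N\to T^\rho\to C\to0$ with $\fom^cC=0$ for some $c$. Let $X$ be a module of finite length with minimal free resolution $X_\bullet$. For large $q$ the differentials of $C\otimes F^{e*}X_\bullet$ vanish, so $\Tor_i(C,F^{e*}X)=C\otimes F^{e*}X_i$. With $X=T/\foa$ this gives the statement for $N$.

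It is now enough to show that the connecting map
$$\Tor_2(C,F^{e*}X)=\Tor_1(N,F^{e*}X)\longrightarrow M'\otimes F^{e*}X$$
vanishes for large $q$. The inclusion of the socle into $X$ induces an isomorphism on the last terms of the minimal resolutions, hence on the left-hand side. So we may assume that $X=T/\fom$, where $\fom=(x,y)$.

A relation $x^qn_1+y^qn_2=0$ in $N$ has the form $n_1=y^qw$, $n_2=-x^qw$ with $w\in T^\rho$. Lift $x^cw$ and $y^cw$ to elements $m_x$ and $m_y$ of $M$. The connecting map sends the relation to $(xy)^{q-c}(x^cm_y-y^cm_x)\in\fom^{2q-2c}M'$. Since $\dim M'\leq1$, there are $z\in\fom$ and $c'$ with $\fom^{q+c'}M'\subseteq z^qM'$ for all $q$. So this element lies in $\fom^{[q]}M'$ for large $q$.
\end{proof}

The next lemma and its proof are due to Boxall \cite{boxall}.

\begin{lemma}\label{torsion}
An irreducible curve $C$ on an abelian variety $B$ over $\overline{\FF}_p$ which contains infinitely many points of $p$-power order is a translate of an elliptic curve.
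\end{lemma}

\begin{proof}
Otherwise the stabilizer of $C$ in $B(k)$ is finite, and after dividing by it we may assume that it is trivial. Let $\sigma$ be the Frobenius of a finite field over which $B$, $C$ and the points of $B[p^2]$ are defined. On $B[p^\infty](k)$ we have $\sigma\equiv1$ modulo $p^2$, so $\sigma^{p^j}-1$ equals $p^j(\sigma-1)$ times an automorphism. If $z\in C$ has $p$-power order and $\sigma z\neq z$, then $a=\sigma^{p^j}z-z$ has order exactly $p$ for some $j$. Hence $z$ lies in one of the finitely many finite sets $C\cap(C-a)$. As $\sigma$ has only finitely many fixed points, this is a contradiction.
\end{proof}

\begin{proposition}\label{critical}
Let $V$ be a vector bundle on an abelian surface over $\overline{\FF}_p$. Then $h^0(F^{e*}V)=\rho q^2+\beta(q)q+\gamma(q)$ with a constant $\rho$ and eventually periodic functions $\beta$ and $\gamma$. These are eventually constant unless $A$ is supersingular.
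\end{proposition}

\begin{proof}
Let $Z_e\subset\hat A$ be the kernel of the isogeny dual to $F^e$, that is, of the iterated Verschiebung. It has order $q^2$, and $Z_e(k)=\hat A[q](k)$. We have $F^e_*\O_A=\Psi(\O_{Z_e})$ by \cite[(3.4)]{mukaiduality}. Let $\shM=\mathcal H^2\Phi(V^\vee)$, which is the top cohomology sheaf. Serre duality and (\ref{exchange}) give
$$h^0(F^{e*}V)=h^2(V^\vee\otimes F^e_*\O_A)=\lambda(\shM\otimes\O_{Z_e})\, .$$
We distinguish the three values of the $p$-rank.

\emph{Case 1: $p$-rank two.} Here $Z_e$ is reduced, and we have to sum $\dim\shM\otimes k(z)$ over its points. Apart from finitely many points, this dimension is constant on each of finitely many curves and on their complement. By Lemma \ref{torsion} each of these curves contains, for large $q$, either a constant number of points of $Z_e$ or exactly $q$ of them.

\emph{Case 2: $p$-rank one.} The local-local part $\Gamma$ of $\hat A[p^\infty]$ is a formal group with coordinate ring $k[[t]]$, and $Z_e$ is the product of $\hat A[q](k)\cong\ZZ/q$ with the subscheme $t^q=0$ of $\Gamma$. Let $M_z$ be the restriction of $\shM$ to $z+\Gamma$. We have to sum $\lambda(M_z/t^qM_z)$ over $z\in\hat A[q](k)$, and each summand is a polynomial of degree at most one in $q$ for large $q$. So it suffices to see that all but finitely many of the $k[[t]]$-modules $M_z$ are isomorphic.

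If $\hat A[p^\infty](k)\cong\QQ_p/\ZZ_p$ lies in no elliptic curve, then by Lemma \ref{torsion} the sheaf $\shM$ is locally free at almost all of its points. Suppose that it lies in an elliptic curve $C$. Near the generic point of $C$ the sheaf $\shM$ is a direct sum of sheaves $\O$ and $\O/\O(-mC)$. Since $C$ is invariant under translation by $z$, the modules $M_z$ are again isomorphic for almost all $z$.

\emph{Case 3: $p$-rank zero.} Now $\hat A$ is supersingular. It has a model over a field $\FF_{p^{2N}}$ whose Frobenius endomorphism is multiplication by $p^N$, and the corresponding Verschiebung is the same map. So $Z_{e+2N}$ is the inverse image of $Z_e$ under the Frobenius endomorphism. The $Z_e$ are supported at the origin and defined over $\FF_{p^{2N}}$. Their ideals therefore satisfy $\foa_{e+2N}=\foa_e^{[p^{2N}]}$, and we apply Lemma \ref{local} to each residue class of $e$ modulo $2N$.
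\end{proof}

\begin{theorem}\label{main}
Let $(A,L)$ be a polarized abelian surface over an algebraically closed field $k$ of characteristic $p$, and let $I=(f_1,\ldots,f_s)$ be a homogeneous $R_+$-primary ideal in its section ring, $d_i=\deg f_i$. Let $\nu_1,\ldots,\nu_l$ be the critical numbers of $S=\Syz(f_1,\ldots,f_s)$. Write the polynomials of Theorem \ref{filtration} as $P_j(y)=a_j(y-\nu_j)+b_j(y-\nu_j)^2$, and set $\pi_j=\lceil q\nu_j\rceil-q\nu_j$. Then for every $q$
$$\varphi(q)=e_{HK}(I)q^3-\frac q2\sum_{j=1}^la_jB_2(\pi_j)-\frac13\sum_{j=1}^lb_jB_3(\pi_j)-s+1+\varepsilon(q)\, ,$$
where
$$e_{HK}(I)=\sum_{j=1}^l\Big(\frac{a_j\nu_j^2}{2}-\frac{b_j\nu_j^3}{3}\Big)+\frac\chi3\sum_{i=1}^sd_i^3$$
is a rational linear combination of square roots of integers, and where
$$\varepsilon(q)=\sum_{j:\ q\nu_j\in\ZZ}\Big(h^0(F^{e*}S\otimes L^{q\nu_j})-q^2\sum_{i<j}P_i(\nu_j)\Big)\, .$$
We have $\varepsilon(q)=O(q)$. If $k=\overline{\FF}_p$, then $\varepsilon(q)=\beta(q)q+\gamma(q)$ with eventually periodic functions $\beta$ and $\gamma$, which are eventually constant unless $A$ is supersingular.
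\end{theorem}

\begin{proof}
Add to the $P_j$ the polynomial $\chi y^2$ with root $0$ and the polynomials $-\chi(y-d_i)^2$ with roots $d_i$. The enlarged family has sum zero, because the Chern character is additive. By (\ref{frobenius}), (\ref{degreewise}) and Theorem \ref{filtration}, the $n$-th summand in Lemma \ref{summation} equals $\dim(R/I^{[q]})_n$ up to the following corrections. The degree $0$ contributes $h^0(\O_A)=1$, each degree $qd_i$ contributes $-1$, and the degrees $q\nu_j$ contribute $\varepsilon(q)$. The added polynomials have no linear term and integral roots, and $B_3(0)=0$. So the lemma gives the formula.

Since $P_j\in\ZZ[y]$, its discriminant $a_j^2$ and its leading coefficient $b_j$ are integers, and $\nu_j\in\QQ(a_j)$ unless $P_j=0$. This proves the assertion on the coefficient of $q^3$. The estimate for $\varepsilon$ follows from (\ref{lipschitz}), so this coefficient is $e_{HK}(I)$. Finally, if $q_0\nu_j\in\ZZ$ for some $q_0=p^{e_0}$, we apply Proposition \ref{critical} to $F^{e_0*}S\otimes L^{q_0\nu_j}$. The quadratic terms cancel because $\varepsilon(q)=O(q)$.
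\end{proof}

\begin{remark}
For three parameters of degree one the Koszul complex gives $G_1=(L^{-2})^{\oplus3}$ and $G_2=L^{-3}[1]$. The critical numbers are $2$ and $3$, and the formula returns $e_{HK}=\chi(-8+9+1)=L^2$, as it must.
\end{remark}

\section{Principally polarized abelian varieties}

From now on $L$ is globally generated and $I$ is the ideal generated by $R_1=H^0(L)$. If $L$ is numerically an $m$-th power with $m\geq3$, then it is projectively normal \cite{sekiguchi}. In that case $R$ is the homogeneous coordinate ring of $A$ and $I$ is its maximal ideal.

For $n>q$ the space $(R/I^{[q]})_n$ is the cokernel of the map in Lemma \ref{multiplication} for $E=F^e_*L^{n-q}$. Hence
\begin{equation}\label{linearforms}
\dim(R/I^{[q]})_n=h^1(\shI\otimes E'),\quad\rk E'=\dim R_n,\quad E'\text{ of slope }\frac{n-q}{n}L\, .
\end{equation}
In degree $q$ the ideal $I^{[q]}$ has dimension $h^0(L)$, and in lower degrees it vanishes.

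\begin{theorem}\label{principal}
Let $A$ be an abelian variety of dimension $g$, and let $L$ be numerically $m$ times a principal polarization, $m\geq2$. Put $u=\lfloor q/(m-1)\rfloor$. Then the Hilbert-Kunz function of $I=(R_1)$ is
$$\varphi(q)=m^g\sum_{n=1}^{q+u}n^g-m^{2g}\sum_{n=1}^un^g-m^g+1+\varepsilon(q)\, ,$$
where $\varepsilon(q)=0$ unless $m-1$ divides $q$. In all cases $\varepsilon(q)=O(q^{g-1})$, and
$$e_{HK}(I)=\frac{m^{2g}}{(g+1)(m-1)^g}\, .$$
\end{theorem}

\begin{proof}
We have $\dim R_n=(mn)^g$ for $n\geq1$. By Lemma \ref{multiplication} and Proposition \ref{maximalrank}, the map $R_{n-q}^{\oplus m^g}\to R_n$ given by the $q$-th powers of a basis of $R_1$ is injective for $m(n-q)<n$ and surjective for $m(n-q)>n$. Summing over $0\leq n\leq q+u$ gives the formula. Here $\varepsilon(q)$ is the dimension of the kernel in degree $n=mq/(m-1)$ if this is an integer, and is zero otherwise. Multiplication by a linear form embeds this kernel into the kernel in degree $n+1$, whose dimension is $O(q^{g-1})$ by surjectivity. The coefficient of $q^{g+1}$ is
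$$\frac{m^g}{g+1}\cdot\frac{m^{g+1}-m^g}{(m-1)^{g+1}}\, ,$$
which is the stated number.
\end{proof}

We write this out for the embeddings by three times the theta divisor. The case $g=1$ is the theorem of Buchweitz and Chen on plane cubics.

\begin{corollary}
Let $p\neq2$, and let $A\subset\PP^{3^g-1}$ be a principally polarized abelian variety embedded by $|3\Theta|$. For $g=1,2,3$ the Hilbert-Kunz function of its homogeneous coordinate ring is, respectively,
$$\frac94q^2-\frac54\, ,\qquad\frac{27}4q^3+\frac94q-8\, ,\qquad\frac{729}{32}q^4+\frac{243}{16}q^2-\frac{1183}{32}\, .$$
\end{corollary}

\begin{proof}
Take $m=3$ and $u=(q-1)/2$ in Theorem \ref{principal}.
\end{proof}

\section{Abelian surfaces in projective space}

We finally combine the classification in Section 3 with the summation in Section 4. As before, $L$ is globally generated, $\chi=L^2/2=h^0(L)$ and $I=(R_1)$.

\begin{theorem}\label{surfaces}
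For a polarized abelian surface $(A,L)$ with $L$ globally generated, there are two possibilities for the Hilbert-Kunz function of $I$.
\begin{itemize}
\item[(i)] There is no Pell class. Then $\chi=m^2$ is a square, and the formulas of Theorem \ref{principal} hold with $g=2$.
\item[(ii)] There is a Pell class. Let $r,c,\Delta,\nu$ be the numbers (\ref{pelldata}) of the one of least degree. Set
\begin{align*}
Q_1(y)&=(r+1)\chi(y-1)^2-cy(y-1)+ry^2,&\sigma_1&=\frac1{1-\nu},\\
Q_2(y)&=r\chi(y-1)^2-cy(y-1)+(r+1)y^2,&\sigma_2&=\frac{\chi\nu}{\chi\nu-1}.
\end{align*}
Let $u_j$ be the coefficient of $y^2$ in $Q_j$, and $\pi_j=\lceil q\sigma_j\rceil-q\sigma_j$. Then
\begin{align*}
\varphi(q)={}&e_{HK}(I)q^3-\frac{\chi\sqrt\Delta}{2}\big(B_2(\pi_1)+B_2(\pi_2)\big)q\\
&-\frac\chi3\big(u_1B_3(\pi_1)-u_2B_3(\pi_2)\big)-\chi+1+\varepsilon(q)
\end{align*}
with
$$e_{HK}(I)=\frac{\chi^2}{3}+\chi\int_0^{\sigma_2}Q_2-\chi\int_0^{\sigma_1}Q_1\, .$$
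Here $\varepsilon(q)=O(q)$, and $\varepsilon(q)=0$ unless $q\sigma_1$ or $q\sigma_2$ is an integer.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) we have seen that $\chi$ is a square. Theorem \ref{classification} shows that the maps in the proof of Theorem \ref{principal} have maximal rank for $m(n-q)\neq n$, and that proof applies.

In case (ii) note first that $1/(\chi\nu)<1$. Indeed $R/I$ vanishes in large degrees, so by (\ref{linearforms}) the function in Theorem \ref{classification} (ii) vanishes at $(n-1)/n$ for all large $n$. The substitution $x=1-1/y$ takes $\nu$ and $1/(\chi\nu)$ to $\sigma_1$ and $\sigma_2$. With $y=n/q$ we obtain
$$\frac{\dim(R/I^{[q]})_n}{\chi q^2}=\begin{cases}y^2&\text{for }0<y<1,\\ y^2-\chi(y-1)^2&\text{for }1<y<\sigma_1,\\ Q_2(y)&\text{for }\sigma_1<y<\sigma_2,\\ 0&\text{for }y>\sigma_2.\end{cases}$$
We have $Q_2-Q_1=y^2-\chi(y-1)^2$, $Q_j(\sigma_j)=0$ and $Q_1'(\sigma_1)=-Q_2'(\sigma_2)=\sqrt\Delta$. Now apply Lemma \ref{summation} to $\chi y^2$, $-\chi^2(y-1)^2$, $\chi Q_1$ and $-\chi Q_2$ with the roots $0$, $1$, $\sigma_1$ and $\sigma_2$. The degrees $0$ and $q$ add $1-\chi$. The degrees $q\sigma_j$, if integral, add a term $\varepsilon(q)$, which is $O(q)$ by (\ref{lipschitz}).
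\end{proof}

For Picard number one we meet the Pell equation of \cite{rojas}.

\begin{corollary}
Suppose that $\NS(A)=\ZZ H$ with $H^2=2d$, where $d$ is not a square, and that $L\equiv mH$. Let $(a,b)$ be the least positive solution of $a^2-4db^2=1$. Then
$$e_{HK}(I)=\frac{\chi^2}{3(\chi+1-ma/b)}\, .$$
\end{corollary}

\begin{proof}
The least Pell class is $bH$, with $a=2r+1$ and $\Delta=0$. Put $z=b/m$. Then $r(r+1)=\chi z^2$, $\sigma_1=(r+1)/(r+1-z)$ and $\sigma_2=r/(r-z)$. Each $Q_j$ has a double root, so $\int_0^{\sigma_j}Q_j=Q_j(0)\sigma_j/3$. Therefore
$$e_{HK}(I)=\frac{\chi^2}3\big(1+r\sigma_2-(r+1)\sigma_1\big)=\frac{\chi^2}3\cdot\frac{z^2}{(r-z)(r+1-z)}\, ,$$
and $(r-z)(r+1-z)=z^2(\chi+1-a/z)$.
\end{proof}

For example, a surface of Picard number one and degree $10$ in $\PP^4$ has $e_{HK}=50/9$. For one of degree $14$ in $\PP^6$ and $p\neq5,13$ we find $\sigma_1=8/5$, $\sigma_2=21/13$ and
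$$\varphi(q)=\frac{392}{65}q^3-\frac73\big(175B_3(\pi_1)-169B_3(\pi_2)\big)-6\, .$$

\begin{corollary}\label{irrational}
The multiplicity $e_{HK}(I)$ is irrational if and only if a Pell class exists and the number $\Delta$ of the least one is not a square. In that case $\varepsilon(q)=0$ for all $q$, and
$$e_{HK}(I)\in\QQ+\frac{\chi\Delta}{12}\Big(\frac1{u_1^2}+\frac1{u_2^2}\Big)\sqrt\Delta\, .$$
\end{corollary}

\begin{proof}
In the other cases the multiplicity is rational by Theorem \ref{surfaces}. If $\Delta$ is not a square, then $\sigma_j$ is irrational, and so $u_j\neq0$. Let $\sigma_j'$ be its conjugate. The number $\int_0^{\sigma_j}Q_j$ differs from its conjugate by
$$\int_{\sigma_j'}^{\sigma_j}Q_j=-\frac{Q_j'(\sigma_j)^3}{6u_j^2}\, .$$
The claim follows from $Q_1'(\sigma_1)=-Q_2'(\sigma_2)=\sqrt\Delta$.
\end{proof}

\begin{corollary}
For every prime $p$ there is a projectively normal abelian surface over $\overline{\FF}_p$ whose homogeneous coordinate ring has irrational Hilbert-Kunz multiplicity.
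\end{corollary}

\begin{proof}
By \cite{howezhu} there is a simple ordinary abelian surface $A$ over $\overline{\FF}_p$. Its endomorphism algebra is a quartic CM field, so $\NS(A)$ has rank two. Since $A$ contains no elliptic curve, this lattice has no isotropic vector. We may assume that $A$ has an isogeny of degree two onto a principally polarized surface. Then it carries an ample class $H$ with $H^2=4$.

Choose a class $N$ which is not proportional to $H$, and let $L\equiv3(mH+N)$. For large $m$ this line bundle is ample and projectively normal. As $m$ grows, $H\cdot L/\sqrt\chi$ tends to $2\sqrt2<3$. So $H$ is a Pell class with $r=1$.

We claim that it is the least one. There are no Pell classes with $r=0$. By the Hodge index theorem a Pell class $D$ with $r\geq2$ has $D\cdot L\geq2\sqrt{6\chi}>H\cdot L$. A Pell class $D\neq H$ with $r=1$ would have $D\cdot H\geq5$. Then $(D+H)^2\geq18$ and $(D+H)\cdot L\geq6\sqrt\chi$, which is impossible.

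Finally $\Delta=(H\cdot L)^2-H^2L^2$ is not a square, because $\NS(A)$ is anisotropic. The result follows from Corollary \ref{irrational}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alvaradopareschi} N. Alvarado and G. Pareschi, \emph{Semihomogenous vector bundles, $\QQ$-twisted sheaves, duality, and linear systems on abelian varieties}, arXiv:2407.20646.

\bibitem{boxall} J. Boxall, \emph{Autour d'un probl\`eme de Coleman}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).

\bibitem{brennerrational} H. Brenner, \emph{The rationality of the Hilbert-Kunz multiplicity in graded dimension two}, Math. Ann. 334 (2006).

\bibitem{brennerirrational} H. Brenner, \emph{Irrational Hilbert-Kunz multiplicities}, arXiv:1305.5873.

\bibitem{brennerhein} H. Brenner and G. Hein, \emph{Restriction of the cotangent bundle to elliptic curves and Hilbert-Kunz functions}, Manuscripta Math. 119 (2006).

\bibitem{buchweitzchen} R.-O. Buchweitz and Q. Chen, \emph{Hilbert-Kunz functions of cubic curves and surfaces}, J. Algebra 197 (1997).

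\bibitem{caminata} A. Caminata, \emph{Irrational Hilbert-Kunz multiplicities from abelian surfaces}, arXiv:2612.22099.

\bibitem{fakhruddintrivedi} N. Fakhruddin and V. Trivedi, \emph{Hilbert-Kunz functions and multiplicities for full flag varieties and elliptic curves}, J. Pure Appl. Algebra 181 (2003).

\bibitem{howezhu} E. Howe and H. Zhu, \emph{On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field}, J. Number Theory 92 (2002).

\bibitem{ito} A. Ito, \emph{Remarks on basepoint-freeness thresholds of polarized abelian surfaces}, arXiv:2605.19353.

\bibitem{jiangpareschi} Z. Jiang and G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{lahozrojas} M. Lahoz and A. Rojas, \emph{Chern degree functions}, arXiv:2105.03263.

\bibitem{langer} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

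\bibitem{mehtaramanathan} V. Mehta and A. Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem{monsky} P. Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. 263 (1983).

\bibitem{mukaisemi} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978).

\bibitem{mukaiduality} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem{mukaik3} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987.

\bibitem{rojas} A. Rojas, \emph{The basepoint-freeness threshold of a very general abelian surface}, arXiv:2107.01896.

\bibitem{sekiguchi} T. Sekiguchi, \emph{On projective normality of abelian varieties II}, J. Math. Soc. Japan 29 (1977).

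\bibitem{trivedi} V. Trivedi, \emph{Semistability and Hilbert-Kunz multiplicities for curves}, J. Algebra 284 (2005).

\bibitem{yanagidayoshioka} S. Yanagida and K. Yoshioka, \emph{Semi-homogeneous sheaves, Fourier-Mukai transforms and moduli of stable sheaves on abelian surfaces}, arXiv:0906.4603.

\bibitem{piecewise1} \emph{Cohomological rank functions on abelian surfaces are piecewise polynomial}, arXiv:2612.06615.

\bibitem{piecewise2} \emph{Piecewise polynomiality of Chern degree and cohomological rank functions}, arXiv:2612.44527.

\end{thebibliography}

\end{document}
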